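\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}

\begin{document}
\title{{\bf Simple Galois groups over $\Q$ with one prescribed ramified prime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ different from $2,3,7,11,19$ we construct a Galois extension of $\Q$ with non-abelian simple Galois group in which $p$ is the only ramified finite prime. For $p\geq 101$ a single automorphic form suffices: a level $1$ cusp form on $\GL(7)$, of type $G_2$, all of whose Hodge--Tate weights are even. We do not determine its image modulo $p$. Instead we use the classification of maximal subgroups of $G_2(q)$ to show that every possible image has a non-abelian simple quotient.
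\end{abstract}

\section{The theorem and its proof}

This note concerns a sharper form of Gross' problem [G] on number fields with one ramified prime (ramification at infinity is always allowed). Non-solvable Galois extensions of $\Q$ unramified outside $p$ exist for every $p$, by work of Serre and Swinnerton-Dyer for $p\geq 11$ (see [SD]) and by [De], [DGV] and [Di] for the smaller primes. The groups obtained there, such as $\PGL(2,p)$ and ${\rm PGSp}(4,7)$, are not simple. We ask whether, for a given $p$, the Galois group can be made non-abelian simple. Equivalently, is there a non-trivial Galois extension of $\Q$, unramified outside $p$, which is linearly disjoint from every cyclotomic field?

Ribet [Ri] used the level $1$ forms of weight $24$ to realize $\PSL(2,p^2)$ in this way for half of the primes, and other weights give further primes (cf.\ [RV]). But any finite set of classical level $1$ eigenforms misses a positive proportion of the primes: at almost all primes that split completely in the coefficient fields, the projective image is $\PGL(2,p)$. Forms of type $G_2$ are another source of simple groups. Magaard and Savin [MS] realized $G_2(p)$ with ramification at $5$ and $p$, and Zenteno [Z] studied the level $1$ forms, in both cases for sets of primes of positive density. For $p=5$ a conjecture of Gross and the computations of Lansky and Pollack [LP] predict an extension with group $G_2(5)$. We know of no result in the literature that answers the question for all large $p$.

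We answer it for all primes except five. The main point is that one need not know the residual image. If the Hodge--Tate weights are all even and are small compared with $p$, then inertia at $p$ cannot distinguish $\PGL(2,q)$ from $\PSL(2,q)$. The same parity condition, together with the action of complex conjugation, prevents the residual representation from being a sum of characters. This settles $p\geq 101$, and the other primes are treated with a few known Hecke eigenvalues.\\

We begin with the automorphic input. For $(a,b)=(8,4)$ and $(a,b)=(10,3)$ there is a unique self-dual cuspidal automorphic representation $\pi_{a,b}$ of $\PGL(7)$ over $\Q$ which has level $1$ and infinitesimal character
$$\{0,\ \pm b,\ \pm a,\ \pm(a+b)\}.$$
Its coefficient field is $\Q$. The space of level $1$ forms with infinitesimal character $(a+b,a,b,0)$ on the definite group $\SO(8)$ of the lattice $E_8$ is one-dimensional, with standard parameter $1\oplus\pi_{a,b}$. These results are due to Chenevier--Renard [CR] and Ta\"{\i}bi [T1]. Like the result of [MS] quoted in (d) below, they rest on Arthur's classification [A]. In [Me] the two representations are called $\Delta^*_{24,16,8}$ and $\Delta^*_{26,20,6}$.

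The Satake parameters $c_\ell(\pi_{a,b})$ lie in $G_2(\C)$. This follows from triality (cf.\ [CL], [CG]), and we recall the argument. Since the class number is $1$, the space above is also a space of forms on the adjoint group ${\rm PGSO}(8)$, on which triality acts over $\Z$. The weight $(a+b,a,b,0)$ is fixed by triality. As the space is a line, each of its Satake parameters, a conjugacy class in ${\rm Spin}(8,\C)$, is fixed as well. Such a class has eigenvalues $x_1^{\pm1},x_2^{\pm1},x_3^{\pm1},1,1$ in the standard representation, so it also has the eigenvalue $1$ in a half-spin representation. The squares of the half-spin eigenvalues are the products $x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}$. Hence one of these products equals $1$, which is the condition for $c_\ell(\pi_{a,b})$ to meet $G_2(\C)$.

By a theorem of Chenevier [C], for every prime $p$ there is then a continuous representation
$$\rho:{\rm Gal}(\bar\Q/\Q)\longrightarrow G_2(\bar\Q_p)\subset \GL(7,\bar\Q_p),$$
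unramified outside $p$, such that $\rho(\Frob_\ell)$ and $c_\ell(\pi_{a,b})$ have the same characteristic polynomial for $\ell\neq p$. It is crystalline at $p$ with Hodge--Tate weights $0,\pm b,\pm a,\pm(a+b)$ (see [CH]), and complex conjugation has trace $\pm1$ (see [T2]).

Put $k=\bar\F_p$. After conjugation $\rho$ takes values in $G_2(\bar\Z_p)$ (cf.\ [BHKT], Section 4), so it has a reduction $\bar\rho$ with finite image $\Gamma\subset G_2(k)$. We write $V$ for the $7$-dimensional representation of $G_2(k)$. The characteristic polynomials of the elements of $\Gamma$ on $V$ have coefficients in $\F_p$. We will often use two standard facts. First, $\Q$ has no non-trivial extension unramified at all finite primes (Minkowski). Second, a $k^\times$-valued Galois character unramified outside $p$ is a power of the mod $p$ cyclotomic character $\omega$.\\

Assume that $p\geq 13$, and let $\mathcal{L}_p$ be the following list of simple groups:
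$$A_5,\qquad \PSL(2,p^n)\ \ (n\geq 1),\qquad \PSL(3,p),\qquad \PSU(3,p),\qquad G_2(p).$$
Suppose that $\Gamma$ has no quotient in $\mathcal{L}_p$. We claim that, up to conjugacy in $G_2(k)$, one of the following holds:
\begin{itemize}
\item[(1)] $\Gamma$ lies in a proper parabolic subgroup, or in $\SO(4,k)=(\SL(2,k)\times\SL(2,k))/\{\pm1\}$. For the latter group $V={\rm Sym}^2U_1\oplus(U_1\otimes U_2)$, where $U_1,U_2$ are the standard representations of the two factors.
\item[(2)] $\Gamma$ lies in the principal $\PGL(2,k)$, for which $V$ is the sixth symmetric power.
\item[(3)] $\Gamma$ lies in the normalizer $\SL(3,k).2$ of $\SL(3,k)$, but not in $\SL(3,k)$. Here $V=W\oplus W^\vee\oplus 1$ for $\SL(3,k)$, and the elements of the other coset exchange $W$ and $W^\vee$ and act by $-1$ on the line.
\item[(4)] $\Gamma$ lies in $\mu_3\times\SO(3,k)\subset\SL(3,k)$.
\item[(5)] $\Gamma$ is an irreducible monomial subgroup of $\SL(3,k)$.
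\item[(6)] $\Gamma$ has order prime to $p$, and all its elements have order at most $21$.
\end{itemize}

To see this, take the smallest power $q$ of $p$ such that a conjugate of $\Gamma$ lies in $G_2(q)$. If $\Gamma=G_2(q)$, the condition on traces forces $q=p$, which is excluded. Otherwise we apply the classification of maximal subgroups of $G_2(q)$, due to Aschbacher and Kleidman ([As], [Kl]). Subfield subgroups do not occur, by the choice of $q$. So $\Gamma$ is as in (1) or (2), or it lies in $\SL(3,k).2$, or it lies in one of
$$2^3\cdot\PSL(3,2),\qquad \PSL(2,8),\qquad G_2(2),\qquad \PSL(2,13)\ \ (p\neq 13).$$
These four groups satisfy (6). It remains to consider $\Gamma\subset\SL(3,k)$. If $W$ is reducible we are in case (1). If $W$ is irreducible, the Brauer--Nesbitt theorem shows that its Frobenius twist is $W$ or $W^\vee$. Then $\Gamma$ is conjugate to a subgroup of $\SL(3,p)$ or $\SU(3,p)$, which is proper by our assumption. By Mitchell's classification (see [BHR], Tables 8.3--8.6), $\Gamma$ is as in (4) or (5), or its projective image lies in $\PSL(2,7)$, in $A_6$, or in the Hessian group of order $216$. These three groups have order prime to $p$ and elements of order at most $7$, so (6) holds. This proves the claim.

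Every Levi subgroup of a proper parabolic subgroup of $G_2(k)$ is conjugate to a subgroup of $\SO(4,k)$. Projecting to a Levi subgroup replaces $\Gamma$ by a quotient and does not change characteristic polynomials. So in case (1) we may and will assume that $\Gamma\subset\SO(4,k)$. In cases (1), (2) and (4) we then have projective representations
$$r:{\rm Gal}(\bar\Q/\Q)\longrightarrow\Gamma\longrightarrow\PGL(2,k).$$
There are two of them, $r_1$ and $r_2$, in case (1), and one in each of the other two cases. We recall Dickson's theorem: a finite subgroup of $\PGL(2,k)$ is reducible, dihedral, isomorphic to $A_4$, $S_4$ or $A_5$, or conjugate to some $\PSL(2,q)$ or $\PGL(2,q)$.\\

We divide the primes into four groups:\\
(a) $p\geq 101$, for which we use $\pi_{8,4}$,\\
(b) $23\leq p\leq 97$, for which we use classical modular forms,\\
(c) $p=13$ and $p=17$, for which we use $\pi_{10,3}$, and\\
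(d) $p=5$, for which we use a form of Gross and Savin.\\

(a) Let $p\geq 101$ and let $\bar\rho$ come from $\pi_{8,4}$. The Hodge--Tate weights $0,\pm4,\pm8,\pm12$ lie in an interval of length $24\leq p-2$, so the theory of Fontaine and Laffaille [FL] describes the action of the inertia group $I_p$. There is an even integer $f$ with the following property. If $Q=p^f$ and $\theta:I_p\to\F_Q^\times$ is a fundamental character, then the characters of $I_p$ on the semisimplification of $V$ are $\theta^{a_1},\dots,\theta^{a_7}$, where
$$a_j=\sum_{i=0}^{f-1}h_{ij}\,p^i$$
and, for each $i$, the integers $h_{i1},\dots,h_{i7}$ are the seven weights in some order. In particular the $a_j$ are distinct, and $|a_j|\leq 12(Q-1)/(p-1)$.

Choose $\tau\in I_p$ such that $\zeta=\theta(\tau)$ generates $\F_Q^\times$, and put $t=\bar\rho(\tau)$. After raising $\tau$ to a power of $p$ we may assume that $t$ is semisimple. The group $\bar\rho(I_p)$ is generated by $t$ and a normal $p$-subgroup. Therefore:
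\begin{itemize}
\item[(i)] A homomorphism from $\Gamma$ to a group of order prime to $p$ is trivial as soon as it kills $t$.
\end{itemize}
The eigenvalues of $t$ are the $\zeta^{a_j}$. They are distinct, and one of them is $1$ because $t\in G_2(k)$. By a {\it ratio} we mean a quotient of two distinct eigenvalues of $t$. We need three more properties:
\begin{itemize}
\item[(ii)] The order of $t$ is at least $25$.
\item[(iii)] Every ratio has order at least $5$.
\item[(iv)] Let $e=\pm1$. A ratio that lies in $\mu_{p-e}$ is a square in $\mu_{p-e}$.
\end{itemize}
If $t$ has order $N$, the seven distinct integers $a_j$ are multiples of $(Q-1)/N$, so one of them has absolute value at least $3(Q-1)/N$. Thus $N\geq(p-1)/4$, which gives (ii). A ratio is of the form $\lambda=\zeta^d$ with
$$0<|d|\leq 24\,\frac{Q-1}{p-1},\qquad d\equiv d_0\pmod p,$$
where $d_0$ is an even integer with $|d_0|\leq 24$. Its order is at least $(p-1)/24>4$, which gives (iii). If $\lambda^{p-e}=1$, then $d(p-e)=m(Q-1)$ for an integer $m$ with $|m|\leq 24(p+1)/(p-1)<25$. Reducing modulo $p$ we find $m\equiv ed_0$, hence $m=ed_0$. So $m$ is even, and $\lambda=(\zeta^{(Q-1)/(p-e)})^m$ is a square in $\mu_{p-e}$. This gives (iv).

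Now suppose that $\Gamma$ has no quotient in $\mathcal{L}_p$. Case (6) contradicts (ii). In case (3), property (i) puts $t$ outside $\SL(3,k)$, so $-1$ is an eigenvalue of $t$ and hence a ratio, against (iii). In case (5), property (i) shows that $t$ permutes the three lines non-trivially. There is then a ratio of order $2$ or $3$, again against (iii).

In the other three cases, let $r$ be one of the projective representations introduced above. The quotient $\lambda$ of the two eigenvalues of $r(\tau)$ is a ratio, as one sees from the description of $V$ in each case. A Frobenius element at $p$ acts on tame inertia by the $p$-th power, so $\lambda^p=\lambda^{\pm1}$. By (iv) we can write $\lambda=\nu^2$ with $\nu^p=\nu^{\pm1}$.

We claim that $r$ is reducible. Its image is not $A_5$ or $\PSL(2,q)$, by assumption, and it is not $A_4$ or $S_4$, by (iii). If it were dihedral and irreducible, (iii) would put $r(\tau)$ in the cyclic subgroup of index $2$, against (i). Suppose finally that it is $\PGL(2,q)$, and write $\nu^q=\nu^e$ with $e=\pm1$. Since $\lambda^q=\lambda^e$ and $\lambda\neq\pm1$, the element $r(\tau)$ lies in a cyclic torus of order $q-e$. The quotient of eigenvalues identifies this torus with $\mu_{q-e}$, and $\lambda=\nu^2$ is a square there. Thus $r(\tau)\in\PSL(2,q)$, which contradicts (i). The claim follows.

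Hence $\Gamma$ lies in a Borel subgroup, and the semisimplification of $V$ is a sum of characters $\omega^{j_1},\dots,\omega^{j_7}$. Each $\omega(\tau)^{j_i}$ is either $1$ or a ratio, so by (iv) it is a square in $\F_p^\times$. Since $\omega(\tau)$ generates $\F_p^\times$, every $j_i$ is even. Complex conjugation therefore has trace $7$ on $V$, whereas we know that its trace is $\pm1$. This contradiction shows that $\Gamma$ has a quotient in $\mathcal{L}_p$.\\

(b) Here we follow the method of [Ri] and [RV]. In each weight $w=24,28,30,32$ there is a level $1$ cuspidal eigenform with quadratic coefficient field $\Q(\sqrt D)$. The table gives its coefficient $a_2=x+y\sqrt D$, together with some primes that are inert in this field.
$$\begin{array}{c|l|l}
w & a_2 & p\\ \hline
24 & 540+12\sqrt{144169} & 23,29,37,41,43,59,61,67,71\\
28 & -4140+108\sqrt{18209} & 31,47,79,83\\
30 & 4320+96\sqrt{51349} & 53,73\\
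32 & 19980+12\sqrt{18295489} & 89,97
\end{array}$$
Every prime between $23$ and $97$ appears. In each row $w\leq p+1$, the prime $p$ does not divide $2xy$, and neither $p-1$ nor $p+1$ divides $2(w-1)$.

The mod $p$ representation attached to the form is unramified outside $p$, takes values in $\GL(2,p^2)$, and has determinant $\omega^{w-1}$. Every element of $\F_p$ is a square in $\F_{p^2}$, so the projective image $H$ lies in $\PSL(2,p^2)$. The invariant $({\rm trace})^2/\det$ takes the value $a_2^2/2^{w-1}\notin\F_p$ at $\Frob_2$. So $H$ is not $A_4$, $S_4$, $\PSL(2,p)$ or $\PGL(2,p)$. It is not reducible over $k$ either, since the trace would then be a sum of two powers of $\omega$.

If $H$ were dihedral, the image of $I_p$ would be cyclic and, by Minkowski's theorem, not contained in a cyclic subgroup of index $2$. It would thus have order $2$. But by theorems of Deligne and Fontaine ([E], Theorems 2.5 and 2.6), the projective image of tame inertia has order $(p-e)/\gcd(p-e,w-1)$ for some $e=\pm1$. This would force $p-e$ to divide $2(w-1)$. By Dickson's theorem, $H$ is $\PSL(2,p^2)$ or $A_5$.\\

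(c) Let $p=13$ or $17$, and let $\bar\rho$ come from $\pi_{10,3}$. As in [Di], we exclude subgroups by combining traces of Frobenius with the fact that $p$ is the only ramified prime. Put $T_\ell=1+\tr c_\ell(\pi_{10,3})$. By M\'egarban\'e's computations [Me],
$$2^{13}\,T_2=5184,\qquad 3^{13}\,T_3=-127008.$$
Reducing, we get
$$(T_2,T_3)\equiv(5,5)\pmod{13},\qquad (T_2,T_3)\equiv(9,7)\pmod{17}.$$
We also use a result of Harbater [H]: for $p<23$, every tamely ramified extension of $\Q$ unramified outside $p$ is contained in $\Q(\zeta_p)$.

Suppose that $\Gamma$ has no quotient in $\mathcal{L}_p$. If its order is prime to $p$, then it is cyclic and lies in a torus. So case (5) cannot occur, and case (6) is contained in case (1). In case (3) the quadratic character of $\Gamma$ is the Legendre symbol modulo $p$, and $T_\ell\equiv0$ for every non-residue $\ell$. This fails for $\ell=2$ when $p=13$, and for $\ell=3$ when $p=17$.

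In cases (1), (2) and (4), let $r$ be one of the projective representations, and let $u(\ell)$ be the value of $({\rm trace})^2/\det$ at $r(\Frob_\ell)$. If $r$ is reducible, there is an integer $j$ such that $u(\ell)=\ell^j+2+\ell^{-j}$ for all $\ell\neq p$.

If $r$ is irreducible, it is wildly ramified at $p$ by Harbater's result, so its image is some $\PGL(2,q)$. The decomposition group at $p$ normalizes a non-trivial $p$-subgroup, hence maps into a Borel subgroup of $\PGL(2,q)$. By Tate's theorem (cf.\ [Se], Section 6), $r$ lifts to a representation with values in $\GL(2,k)$ that is unramified outside $p$. The diagonal characters of this lift on $I_p$ are powers $\omega^i$ and $\omega^j$. By Minkowski's theorem $r(I_p)$ is not contained in $\PSL(2,q)$, so $i-j$ is odd. The lift has determinant $\omega^{i+j}$ and is therefore odd. By Khare's proof of the level $1$ case of Serre's conjecture [Kh], a twist of it comes from a level $1$ cusp form of weight $w\leq p+1$. Thus $u(\ell)=a_\ell^2/\ell^{w-1}$, where $w=12$ if $p=13$, and $w\in\{12,16,18\}$ if $p=17$. In these three weights $(a_2,a_3)$ is $(-24,252)$, $(216,-3348)$ and $(-528,-4284)$, respectively.

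The possible pairs $(u(2),u(3))$ in $\F_p$ are therefore the following:
$$\begin{array}{c|l|l}
p & r\ \text{reducible} & r\ \text{irreducible}\\ \hline
13 & (4,4),(11,1),(3,1),(2,4), & (8,10)\\
   & (1,1),(6,1),(0,4) & \\ \hline
17 & (4,4),(13,11),(2,13),(8,7),(0,2), & (4,11),(16,3),(9,0)\\
   & (8,14),(2,8),(13,10),(4,0) &
\end{array}$$

In case (2) we have $T_\ell=u(\ell)(u(\ell)-2)(u(\ell)-3)$. This gives $T_3\in\{1,2,8\}$ for $p=13$ and $T_2\in\{0,2,4,5,8\}$ for $p=17$, and both are false.

In case (4), $T_\ell$ equals $2u(\ell)$ or $3-u(\ell)$, according to whether the component of $\bar\rho(\Frob_\ell)$ in $\mu_3$ is trivial or not. For $p=13$ this gives $T_3\in\{2,6,7,8,12\}$, which is false. For $p=17$ the value $T_3=7$ forces the pair $(2,13)$. Then $T_2\in\{1,4\}$, which is also false.

In case (1) we have $1+\tr V=(\tr U_1)^2+\tr U_1\,\tr U_2$. So the invariants $u_1,u_2$ of $r_1,r_2$ satisfy
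$$(T_\ell-u_1(\ell))^2=u_1(\ell)\,u_2(\ell).\eqno(*)$$
For $p=13$, equation $(*)$ at $\ell=3$ forces $u_1(3)=4$ and $u_2(3)=10$. Hence $u_1(2)\in\{0,2,4\}$ and $u_2(2)=8$, and none of these values satisfies $(*)$ at $\ell=2$. For $p=17$, equation $(*)$ at $\ell=2$ leaves five possibilities, and each of them fails at $\ell=3$:
$$\begin{array}{c|c|c|c}
(u_1(2),u_2(2)) & u_1(3) & u_2(3)\ \text{given by}\ (*) & u_2(3)\ \text{allowed}\\ \hline
(4,2) & 4,\ 11,\ 0 & 15,\ 3,\ \text{none} & 8,\ 13\\
(13,13) & 11,\ 10 & 3,\ 6 & 10,\ 11\\
(2,16) & 13,\ 8 & 8,\ 15 & 3\\
(16,2) & 3 & 11 & 8,\ 13\\
(9,0) & 0 & \text{none} & 2
\end{array}$$
So for these two primes also, $\Gamma$ has a quotient in $\mathcal{L}_p$.\\

(d) Gross and Savin [GS] constructed a form on the definite group $G_2$ which is Steinberg at $5$ and unramified at all other primes. Magaard and Savin ([MS], Sections 7 and 8) showed that it transfers to a regular self-dual cuspidal representation of $\GL(7)$. It therefore has a $5$-adic Galois representation unramified outside $5$. By the computation of Lansky and Pollack ([LP], quoted in [MS]), the characteristic polynomial of $\Frob_2$ is
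$$x^7+\tfrac14x^6-x^5-\tfrac{13}{16}x^4+\tfrac{13}{16}x^3+x^2-\tfrac14x-1.$$
Modulo $5$ it factors as
$$(x-1)(x^3+x^2+x-1)(x^3-x^2-x-1).$$
The two cubics are distinct and irreducible, and their roots have norm $1$ over $\F_5$. So $\Frob_2$ has order $31$ in the residual image. An abelian quotient of this image is a quotient of ${\rm Gal}(\Q(\zeta_{5^\infty})/\Q)=\Z_5^\times$. Its order is prime to $31$, and it is generated by $\Frob_2$ because $2$ is a primitive root modulo $25$. It is therefore trivial. The residual image is thus a non-trivial perfect group, and so it has a non-abelian simple quotient.\\

We do not prove that this last quotient is the predicted group $G_2(5)$, and we leave the question open for $p=2,3,7,11,19$. Taking the fixed fields of the simple quotients found in (a)--(d), we obtain:

\begin{theorem}
Let $p$ be a prime different from $2,3,7,11,19$. There is a Galois extension $K/\Q$, unramified at every finite prime other than $p$, such that ${\rm Gal}(K/\Q)$ is a non-abelian finite simple group. If moreover $p\neq5$, this group can be taken to be one of $A_5$, $\PSL(2,p^n)$, $\PSL(3,p)$, $\PSU(3,p)$ and $G_2(p)$. For $p\geq101$, such a field $K$ is contained in the field cut out by the mod $p$ representation attached to $\pi_{8,4}$.
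\end{theorem}

\section{Bibliography}

{\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

[A] Arthur, J., {\it The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications {\bf 61}, 2013.

[As] Aschbacher, M., {\it Chevalley groups of type $G_2$ as the group of a trilinear form}, J. Algebra {\bf 109} (1987) 193--259.

[BHKT] B\"ockle, G.; Harris, M.; Khare, C.; Thorne, J., {\it $\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. {\bf 223} (2019) 1--111.

[BHR] Bray, J.; Holt, D.; Roney-Dougal, C., {\it The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. LNS 407, Cambridge University Press, 2013.

[C] Chenevier, G., {\it Subgroups of ${\rm Spin}(7)$ or $\SO(7)$ with each element conjugate to some element of $G_2$ and applications to automorphic forms}, Doc. Math. {\bf 24} (2019) 95--161.

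[CG] Chenevier, G.; Gan, W. T., {\it Triality and functoriality}, preprint, arXiv:2510.21169.

[CH] Chenevier, G.; Harris, M., {\it Construction of automorphic Galois representations, II}, Camb. J. Math. {\bf 1} (2013) 53--73.

[CL] Chenevier, G.; Lannes, J., {\it Automorphic forms and even unimodular lattices}, Springer, 2019.

[CR] Chenevier, G.; Renard, D., {\it Level one algebraic cusp forms of classical groups of small rank}, Mem. Amer. Math. Soc. {\bf 237} (2015), no. 1121.

[De] Demb\'el\'e, L., {\it A non-solvable Galois extension of $\Q$ ramified at $2$ only}, C. R. Math. Acad. Sci. Paris {\bf 347} (2009) 111--116.

[DGV] Demb\'el\'e, L.; Greenberg, M.; Voight, J., {\it Nonsolvable number fields ramified only at $3$ and $5$}, Compos. Math. {\bf 147} (2011) 716--734.

[Di] Dieulefait, L., {\it A non-solvable extension of $\Q$ unramified outside $7$}, Compos. Math. {\bf 148} (2012) 669--674.

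[E] Edixhoven, B., {\it The weight in Serre's conjectures on modular forms}, Invent. Math. {\bf 109} (1992) 563--594.

[FL] Fontaine, J.-M.; Laffaille, G., {\it Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982) 547--608.

[G] Gross, B., {\it Modular forms (mod $p$) and Galois representations}, Internat. Math. Res. Notices (1998), no. 16, 865--875.

[GS] Gross, B.; Savin, G., {\it Motives with Galois group of type $G_2$: an exceptional theta-correspondence}, Compositio Math. {\bf 114} (1998) 153--217.

[H] Harbater, D., {\it Galois groups with prescribed ramification}, Contemp. Math. {\bf 174} (1994) 35--60.

[Kh] Khare, C., {\it Serre's modularity conjecture: the level one case}, Duke Math. J. {\bf 134} (2006) 557--589.

[Kl] Kleidman, P., {\it The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups}, J. Algebra {\bf 117} (1988) 30--71.

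[LP] Lansky, J.; Pollack, D., {\it Hecke algebras and automorphic forms}, Compositio Math. {\bf 130} (2002) 21--48.

[MS] Magaard, K.; Savin, G., {\it Computing finite Galois groups arising from automorphic forms}, J. Algebra {\bf 561} (2020) 256--272; section numbers refer to arXiv:1406.3773.

[Me] M\'egarban\'e, T., {\it Traces des op\'erateurs de Hecke sur les espaces de formes automorphes de $\SO_7$, $\SO_8$ ou $\SO_9$ en niveau $1$ et poids arbitraire}, J. Th\'eor. Nombres Bordeaux {\bf 30} (2018) 239--306.

[RV] Reverter, A.; Vila, N., {\it Some projective linear groups over finite fields as Galois groups over $\Q$}, Contemp. Math. {\bf 186} (1995) 51--63.

[Ri] Ribet, K., {\it On $\ell$-adic representations attached to modular forms}, Invent. Math. {\bf 28} (1975) 245--275.

[Se] Serre, J.-P., {\it Modular forms of weight one and Galois representations}, in {\it Algebraic Number Fields}, A. Fr\"ohlich (Ed.), Academic Press (1977) 193--268.

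[SD] Swinnerton-Dyer, H. P. F., {\it On $\ell$-adic representations and congruences for coefficients of modular forms}, in {\it Modular Functions of One Variable III}, Lecture Notes in Math. {\bf 350}, Springer (1973) 1--55.

[T1] Ta\"{\i}bi, O., {\it Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 50} (2017) 269--344.

[T2] Ta\"{\i}bi, O., {\it Eigenvarieties for classical groups and complex conjugations in Galois representations}, Math. Res. Lett. {\bf 23} (2016) 1167--1220.

[Z] Zenteno, A., {\it On the images of certain $G_2$-valued automorphic Galois representations}, arXiv:2008.00556.

}

\end{document}
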